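\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\re}{\textup{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp omega results on thin sets]{Sharp omega results on thin sets for the divisor and circle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamzouri recently found values of the error terms in the divisor and circle problems that have a prescribed sign and the conjectured maximal order. We show that such values occur for at least $T^{1-\eps}$ of the integer radii up to $T$. More precisely, we prove the lower bound for the frequency of large values that the random model predicts, up to the order of the conjectured maximum. The same omega results hold along every sequence whose gaps satisfy a mean square condition with a best possible exponent, in particular along the primes, and along almost every dilate of any polynomial sequence. We also deduce the conjecturally sharp $\Omega_+$ result for the mean square of the Riemann zeta function. The main tool is a resonance inequality for the differences of an arbitrary finite set.
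\end{abstract}

\subjclass[2020]{Primary 11N56; Secondary 11P21, 11L03, 11M06}

\maketitle

\section{Introduction}

Let $r(n)$ count the representations of $n$ as a sum of two squares, and let $d(n)$ count its divisors. The problems of Gauss and Dirichlet concern the size of
$$
P(x):=\sum_{1\leq n\leq x}r(n)-\pi x
\quad\text{and}\quad
\Delta(x):=\sum_{n\leq x}d(n)-x(\log x+2\gamma-1).
$$
Both are expected to be $O_\eps(x^{1/4+\eps})$. To treat them together, we let $(R,\kappa)$ stand for either of the pairs
$$
\Big(\Delta,\ \tfrac34(2^{4/3}-1)\Big),\qquad \Big(-P,\ \tfrac34(2^{1/3}-1)\Big),
$$
and we put
$$
\Lambda(x):=(x\log x)^{1/4}(\log_2x)^{\kappa}.
$$
Here $\log_k$ is the $k$-fold iterated logarithm. The notation $f=\Omega_+(g)$ means that $\limsup f/g>0$.

Hardy \cite{Har} proved in 1916 that $R(x)=\Omega_+((x\log x)^{1/4})$, with an extra factor $\log_2x$ for $\Delta$. Hafner \cite{Haf} gained a further power of $\log_2x$. Soundararajan \cite{Sound} then showed that $|R(x)|=\Omega_+(\Lambda(x)(\log_3x)^{-5/8})$, and Sourmelidis \cite{Sour} and Mahatab \cite{Ma} replaced $5/8$ by $3/8$. Finally, Lamzouri \cite[Theorem 1.1]{La} proved that
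\begin{equation}\label{Eq:Lamzouri}
R(x)=\Omega_+(\Lambda(x)).
\end{equation}
Related results have since been obtained for the Piltz divisor problem by Karak and Mahatab \cite{KaMa}, and for Riesz sums by Roy, Sahoo and Vatwani \cite{RSV}.

According to the conjectures in \cite{LaDist}, the order of magnitude in \eqref{Eq:Lamzouri} cannot be increased. We strengthen \eqref{Eq:Lamzouri} by showing that the large values are frequent, and that they occur on prescribed thin sets. The first set to consider is the set of squares, which corresponds to circles of integer radius. Here \eqref{Eq:Lamzouri} gives no information, since $R$ oscillates on the scale $\sqrt x$ of the gaps between squares.

\begin{thm}\label{Thm:Count}
Fix $\rho>0$. There are constants $c,C>0$ with the following property. If $X$ is large and
$$
2\leq V\leq c(\log X)^{1/4}(\log_2X)^\kappa,
$$
then $R(x)\geq Vx^{1/4}$ for a proportion at least
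\begin{equation}\label{Eq:Proportion}
\exp\left(-CV^4(\log V)^{-4\kappa}\right)
\end{equation}
of the numbers $x=\rho n^2\leq X$ with $n\in\mathbb N$. The same bound holds for the proportion of real numbers $x\in(0,X]$.
\end{thm}

In particular, for every $\eps>0$ there is a $c_\eps>0$ such that, for large $T$, at least $T^{1-\eps}$ integers $n\leq T$ satisfy
$$
P(n^2)\leq -c_\eps\, n^{1/2}(\log n)^{1/4}(\log_2n)^{\frac34(2^{1/3}-1)}.
$$
For real $x\in[X,2X]$, upper and lower bounds of the shape \eqref{Eq:Proportion} were proved in \cite{LaDist} when $V\leq(\log_2X)^{1/4+o(1)}$. So for real $x$ the bound \eqref{Eq:Proportion} is best possible apart from $C$. Our range of $V$ is conjecturally best possible apart from $c$.

We turn to general sequences $0<s_1<s_2<\cdots$ tending to infinity.

\begin{thm}\label{Thm:Sequences}
Fix $\eta>0$.
\begin{itemize}
\item[(i)] If $\sum_{s_n\leq X}(s_{n+1}-s_n)^2\ll X^{3/2-\eta}$, then $R(s_n)=\Omega_+(\Lambda(s_n))$.
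\item[(ii)] If $s_{n+1}-s_n\ll s_n^{1-\eta}$, then $R(\rho s_n)=\Omega_+(\Lambda(s_n))$ for almost every $\rho>0$.
\end{itemize}
\end{thm}

For the primes, the sum in (i) is $\ll_\eps X^{23/18+\eps}$ by a theorem of Heath-Brown \cite{HB}. Hence \eqref{Eq:Lamzouri} holds with $x$ restricted to the primes. Part (i) also covers $\lfloor n^a\rfloor$ for $1\leq a<2$, and part (ii) covers $n^k$ and $p^k$ for every $k\geq1$.

The exponent $3/2$ is best possible. Indeed, it is classical that $R$ changes sign in $[x,x+A\sqrt x]$ for a suitable constant $A$ and all large $x$ (see \cite{HBTs}). So there is a sequence with gaps $O(\sqrt{s_n})$ on which $R$ is negative, and (i) fails for $\eta=0$. The same sequence shows that exceptional values of $\rho$ can occur in (ii).

When the radii form a difference set, we can go well below the density of the squares without any exceptions.

\begin{thm}\label{Thm:Differences}
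Fix $\eta>0$ and let $T$ be large. Let $t_1<\dots<t_K$ be points of $[0,T]$ at mutual distance at least $1$, with $K\geq T^{1/2+\eta}$. Then for some $i<j$ the number $x=(t_j-t_i)^2$ satisfies $x\geq T^{\eta/2}$ and $R(x)\gg_\eta\Lambda(x)$.
\end{thm}

For example, the radius may be required to be a multiple of any given integer $q\leq T^{1/2-\eta}$. This leaves as few as $X^{1/4+\eta/2}$ admissible values of $x$ up to $X=T^2$.

Because the large values are frequent, they survive approximations that hold only in mean square. We apply this to
$$
E(x):=\int_0^x|\zeta(\tfrac12+it)|^2dt-x\Big(\log\frac{x}{2\pi}+2\gamma-1\Big).
$$
Hafner and Ivi\'c \cite{HaIv} proved the analogue for $E$ of Hafner's $\Omega_+$ result, and Lau and Tsang \cite{LaTs} proved the analogue of Soundararajan's result. We obtain the order conjectured in \cite{LaDist}.

\begin{cor}\label{Cor:Zeta}
We have $E(x)=\Omega_+\big((x\log x)^{1/4}(\log_2x)^{\frac34(2^{4/3}-1)}\big)$.
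\end{cor}

Our results fall short of the full lower bound conjectured in \cite{LaDist}, which asks for values of order $\Lambda(X)$ and of both signs in every interval $[X,2X]$. We obtain one sign, and the points counted in Theorem \ref{Thm:Count} need not lie in $[X/2,X]$. We also cannot take $\rho=1$ in Theorem \ref{Thm:Sequences}(ii) for sequences such as $n^3$ or $p^2$.

We now describe the method. Write $e(y):=e^{2\pi iy}$. Vorono\"i's formula reduces the problem to finding large values of $\re(e^{i\beta}F(t))$, where $\beta=\pm\pi/4$ and
\begin{equation}\label{Eq:DefF}
F(t):=\sum_{n\geq1}f(n)e(\lambda_nt),\qquad f(n)\geq0,\quad \sum_{n\geq 1} f(n)<\infty,\quad \lambda_n\in\mathbb R.
\end{equation}
Soundararajan aligns the largest terms by Dirichlet's theorem and controls the rest by averaging over the multiples of one point. Lamzouri integrates against a resonator and a Gamma density. His key observation is that a one-sided kernel whose Fourier transform lies in a sector can absorb the phase $\beta$.

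We combine this observation with the box principle. Given any finite set, we keep many points that fall in the same box, so that the largest terms are aligned at all their differences. We then average over these differences with sectorial weights. The weight of a pair depends only on the \emph{ranks} of its two points in increasing order, and not on the distance between them. For this reason the set needs no structure.

\begin{thm}\label{Thm:Main}
Let $F$ be as in \eqref{Eq:DefF}, let $|\beta|<\pi/2$, and put $\alpha:=1-2|\beta|/\pi$. Let $\M$ be a set of $M$ positive integers, and let $Q\geq4$ and $K>Q^M$ be integers. Then for any real numbers $t_1<\dots<t_K$ we have
$$
\max_{i<j}\re\left(e^{i\beta}F(t_j-t_i)\right)\geq
\cos\Big(|\beta|+\frac{2\pi}{Q}\Big)\sum_{m\in\M}f(m)-2\pi F(0)\Big(\frac{Q^M}{K}\Big)^{\alpha}.
$$
\end{thm}

Taking the $t_j$ to be the multiples of $Y$ in $[0,X]$ gives an inequality of the same type as \cite[Theorem 1.2]{La}. In that theorem the exponent in the error term tends to $0$ as the constant in the main term approaches $\cos\beta$, and it tends to $1-2|\beta|/\pi$ only as that constant tends to $0$. Here the exponent is $1-2|\beta|/\pi$ throughout.

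\section{Proof of Theorem \ref{Thm:Main}}

\subsection{A sectorial kernel on an ordered set}

Our weights are the Taylor coefficients of $(1-z)^{-\alpha}$. They are familiar from discrete fractional integration, and are the discrete counterpart of the kernel in \cite{La}. For $\beta=0$, the proof below is the usual argument that difference sets have the van der Corput property \cite{KaMF}.

\begin{lem}\label{Lem:Kernel}
Let $|\beta|<\pi/2$ and $\alpha=1-2|\beta|/\pi$, and let $L\geq2$ be an integer. There are positive numbers $p_{jk}$, $1\leq j<k\leq L$, with sum $1$, such that
\begin{equation}\label{Eq:Sector}
\sum_{j<k}p_{jk}\,\re\left(e^{i\beta}z_k\overline{z_j}\right)\geq-2\pi L^{-\alpha}
\end{equation}
for all complex numbers $z_1,\dots,z_L$ of modulus $1$. If $\beta=\pm\pi/4$, then also
\begin{equation}\label{Eq:WeightsL2}
\sum_{j<k}p_{jk}^2\leq 64L^{-2}\log L.
\end{equation}
\end{lem}

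\begin{proof}
Write $(1-z)^{-\alpha}=\sum_{h\geq0}w_hz^h$, so that $w_h=\prod_{l=1}^h(1-(1-\alpha)/l)$. Bernoulli's inequality gives
$$
(1-1/l)^{1-\alpha}\leq 1-(1-\alpha)/l\leq(1+1/l)^{\alpha-1}.
$$
Using the left inequality for $l\geq2$ and the right one for $l\geq1$, we obtain
\begin{equation}\label{Eq:SizeW}
\alpha h^{\alpha-1}\leq w_h\leq(h+1)^{\alpha-1}\qquad(h\geq1).
\end{equation}
Put $W:=\sum_{j<k}w_{k-j}$ and $p_{jk}:=w_{k-j}/W$. Then $W\geq\binom L2\alpha L^{\alpha-1}\geq\alpha L^{1+\alpha}/4$.

For $0<r<1$ we have
$$
\sum_{j\leq k}w_{k-j}r^{k-j}z_k\overline{z_j}
=\int_0^1(1-re(\theta))^{-\alpha}\Big|\sum_{k=1}^Lz_ke(-k\theta)\Big|^2d\theta .
$$
Since $1-re(\theta)$ has positive real part, the argument of $(1-re(\theta))^{-\alpha}$ is at most $\alpha\pi/2=\pi/2-|\beta|$ in absolute value. Thus $e^{i\beta}$ times the integral has non-negative real part. Letting $r\to1$ and removing the terms $j=k$ gives
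$$
\sum_{j<k}w_{k-j}\,\re\left(e^{i\beta}z_k\overline{z_j}\right)\geq-L\cos\beta=-L\sin\frac{\alpha\pi}{2}\geq-\frac{\alpha\pi L}{2}.
$$
Dividing by $W$ proves \eqref{Eq:Sector}. If $\alpha=1/2$, then \eqref{Eq:SizeW} gives $\sum_{j<k}w_{k-j}^2\leq L\log L$, while $W^2\geq L^3/64$. This proves \eqref{Eq:WeightsL2}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

Divide $[0,1)^M$ into $Q^M$ half-open cubes of side $1/Q$, and put $L:=\lceil K/Q^M\rceil\geq2$. Among the $t_j$ there are points $u_1<\dots<u_L$ for which the vectors $(\lambda_mu_j\bmod 1)_{m\in\M}$ lie in the same cube. For $m\in\M$ and $j<k$, the number $\lambda_m(u_k-u_j)$ is within $1/Q$ of an integer. Since $|\beta|+2\pi/Q\leq\pi$, this gives
$$
\re\left(e^{i\beta}e(\lambda_m(u_k-u_j))\right)\geq\cos(|\beta|+2\pi/Q).
$$
For each $n\notin\M$ we apply \eqref{Eq:Sector} with $z_j=e(\lambda_nu_j)$. Multiplying by the coefficients and summing, we get
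\begin{multline}\label{Eq:Average}
\sum_{j<k}p_{jk}\,\re\left(e^{i\beta}F(u_k-u_j)\right)\\
\geq\cos\Big(|\beta|+\frac{2\pi}{Q}\Big)\sum_{m\in\M}f(m)-2\pi F(0)L^{-\alpha}.
\end{multline}
The left side is an average of values of $\re(e^{i\beta}F)$ at positive differences of the $t_j$, and $L\geq K/Q^M$. The theorem follows. \qed

\subsection{Counting the large values}

Since the points $t_j$ are arbitrary, we may choose them at random. This turns existence into a density bound, much as in Varnavides's argument for arithmetic progressions.

From now on $\nu_T$ denotes the uniform probability measure either on $(0,T]$ (the \emph{continuous case}) or on $\{\sigma,2\sigma,\dots,T\sigma\}$ (the \emph{discrete case}). In the discrete case $T$ is an integer and $\sigma>0$ is fixed. We write $\|\cdot\|_T$ for the norm of $L^2(\nu_T)$.

\begin{pro}\label{Pro:Density}
Let $F$ be as in \eqref{Eq:DefF}, let $\beta=\pm\pi/4$, and let $\M$ be a set of $M$ positive integers. Let $L\geq\max(3,F(0)^2)$ be an integer with $K:=16^ML\leq T$. Suppose that $g$ is a real measurable function with
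$$
\big\|g-\re(e^{i\beta}F)\big\|_T\leq16^{-M}(\log L)^{-1/2}.
$$
Then
$$
\nu_T\Big\{t:\ g(t)\geq\frac13\sum_{m\in\M}f(m)-19\Big\}\geq\frac1{2K^2}.
$$
\end{pro}

\begin{proof}
In the continuous case, choose $K$ independent uniform points of $[0,T]$. In the discrete case, choose a uniformly random $K$-element subset of $\{0,\sigma,\dots,T\sigma\}$. Label the points $t_1<\dots<t_K$. In both cases the distance between a random pair of the points has density at most $2$ with respect to $\nu_T$. Hence, for every measurable $\phi\geq0$,
\begin{equation}\label{Eq:Sampling}
\mathbb E\sum_{j<k}\phi(t_k-t_j)\leq K^2\int\phi\,d\nu_T.
\end{equation}
Put $\delta:=g-\re(e^{i\beta}F)$. By \eqref{Eq:Sampling} with $\phi=\delta^2$ and Markov's inequality, with probability at least $1/2$ we have
$$
\sum_{j<k}\delta(t_k-t_j)^2\leq 2L^2/\log L.
$$
Suppose that this holds, and select $u_1<\dots<u_L$ as in the proof of Theorem \ref{Thm:Main} with $Q=16$. The Cauchy--Schwarz inequality and \eqref{Eq:WeightsL2} give
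$$
\sum_{j<k}p_{jk}|\delta(u_k-u_j)|\leq\sqrt{128}<12.
$$
We have $\cos(3\pi/8)>1/3$ and $2\pi F(0)L^{-1/2}<7$. So by \eqref{Eq:Average}, some difference $u_k-u_j$ lies in the set in the statement.

If $\phi$ is the indicator function of this set, it follows that the left side of \eqref{Eq:Sampling} is at least $1/2$. This is the assertion.
\end{proof}

\section{Application to the divisor and circle problems}

\subsection{Preliminary estimates}

We now take
$$
\begin{aligned}
&f(n)=\frac{d(n)}{\pi\sqrt2\,n^{3/4}},&&\lambda_n=2\sqrt n,&&\beta=-\frac\pi4&&\text{if }R=\Delta,\\
&f(n)=\frac{r(n)}{\pi n^{3/4}},&&\lambda_n=\sqrt n,&&\beta=\frac\pi4&&\text{if }R=-P,
\end{aligned}
$$
and we put
$$
\G(t):=\frac{R(t^2)}{\sqrt t},\qquad F_N(t):=\sum_{n\leq N}f(n)e(\lambda_nt),\qquad \G_N:=\re(e^{i\beta}F_N).
$$
The results of Section 2 will be applied to $F_N$. We have the elementary bounds
\begin{equation}\label{Eq:Trivial}
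\G(t)\ll1+t^{1/2}\quad(t>0),\qquad F_N(0)\ll N^{1/4}\log(2N)\ll N^{1/3}.
\end{equation}
The truncated Vorono\"i formulas \cite[Chapters 3 and 13]{Iv} state that, for fixed $A,\eps>0$, all $t\geq1$ and $1\leq N\leq t^A$,
\begin{equation}\label{Eq:Voronoi}
\G(t)=\G_N(t)+O\left(t^{-1/2+\eps}+t^{1/2+\eps}N^{-1/2}\right).
\end{equation}
In particular, with $Z:=T^{4/3}$,
\begin{equation}\label{Eq:VoronoiZ}
\G(t)=\G_Z(t)+O(T^{-1/7})\qquad(T^{1/3}\leq t\ll T).
\end{equation}

From now on $\M$ is a set of $M$ indices at which $f$ is largest, and $S(M):=\sum_{m\in\M}f(m)$. Using a theorem of Balasubramanian and Ramachandra, Lamzouri \cite[Proposition 3.3]{La} proved that
\begin{equation}\label{Eq:Largest}
S(M)\asymp M^{1/4}(\log M)^\kappa\qquad(M\geq2).
\end{equation}
Since $f(n)\ll n^{-1/2}$ and $f(n^2)\gg n^{-3/2}$, every element of $\M$ is $O(M^3)$. Below, $N$ is always exponentially large in $M$, so that $\M\subset[1,N]$.

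We shall split $F_Z$ into blocks
$$
B(t)=\sum_{U<n\leq U'}f(n)e(\lambda_nt),\qquad \tfrac12\leq U<U'\leq\min(2U,Z).
$$
The frequencies in a block are spaced by $\gg U^{-1/2}\geq T^{-1}$. So the mean value theorem of Montgomery and Vaughan \cite{MoVa} gives
\begin{equation}\label{Eq:Blocks}
\frac1T\int_0^{2T}|B(t)|^2dt\ll U^{-1/2+\eps},\qquad
\frac1T\int_0^{2T}|B'(t)|^2dt\ll U^{1/2+\eps}.
\end{equation}

The next lemma is standard in the continuous case. In the discrete case we must also control the spacing of the frequencies modulo $1/\sigma$.

\begin{lem}\label{Lem:MeanSquare}
In both cases, $\|\G-\G_N\|_T\ll N^{-1/10}$ for $1\leq N\leq T^{1/2}$.
\end{lem}

\begin{proof}
The points $t<T^{1/3}$ have $\nu_T$-measure $O(T^{-2/3})$, and $\G-\G_N\ll T^{1/6}$ there by \eqref{Eq:Trivial}. Together with \eqref{Eq:VoronoiZ}, this gives
$$
\|\G-\G_N\|_T\leq\|F_Z-F_N\|_T+O(T^{-1/7}).
$$
It therefore suffices to show that $\|B\|_T^2\ll U^{-1/4+\eps}$ for each block with $U\geq1$, and then to sum over $U=N,2N,4N,\dots$. In the continuous case this follows from \eqref{Eq:Blocks}.

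In the discrete case we use the normalized Fej\'er kernels
$$
\Phi_H(\theta):=\frac1H\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(h\theta)=\Big(\frac{\sin\pi H\theta}{H\sin\pi\theta}\Big)^2.
$$
Let $H:=\lfloor U^{3/4}\rfloor\leq T$, and let $T'$ be a multiple of $H$ in $[2T,3T]$. The inequality $|\sin ky|\leq k|\sin y|$ shows that $\Phi_{T'}\leq\Phi_H$. Hence
\begin{align*}
\|B\|_T^2&\leq6\sum_{U<m,n\leq U'}f(m)f(n)\Phi_{T'}(\sigma(\lambda_m-\lambda_n))\\
&\ll U^{-3/2+\eps}\sum_{U<m,n\leq U'}\Phi_H(\sigma(\lambda_m-\lambda_n))\\
&\leq\frac{U^{-3/2+\eps}}{H}\sum_{|h|<H}\Big|\sum_{U<n\leq U'}e(h\sigma\lambda_n)\Big|^2.
\end{align*}
For $h\neq0$, van der Corput's second derivative test \cite[Theorem 5.9]{Ti} bounds the inner sum by $O(|h|^{1/2}U^{1/4}+|h|^{-1/2}U^{3/4})$. Thus
$$
\|B\|_T^2\ll U^{-3/2+\eps}\Big(\frac{U^2}H+HU^{1/2}+\frac{U^{3/2}\log(2H)}H\Big)\ll U^{-1/4+\eps},
$$
as required.
\end{proof}

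\subsection{Integer radii and difference sets}

\begin{proof}[Proof of Theorem \ref{Thm:Count}]
Let $M_0\leq M\leq(\log T)/100$, where $M_0$ is a large constant, and put $N=L=\lceil e^{40M}\rceil$. Then $N\leq T^{1/2}$, $L\geq F_N(0)^2$ and $16^ML\leq e^{43M}\leq T$. Lemma \ref{Lem:MeanSquare} gives $\|\G-\G_N\|_T\ll e^{-4M}$. Since $16<e^3$, this norm is less than $16^{-M}(\log L)^{-1/2}$. So Proposition \ref{Pro:Density} applies with $F=F_N$ and $g=\G$, and yields
\begin{equation}\label{Eq:Density}
\nu_T\{t:\ \G(t)\geq S(M)/4\}\geq e^{-90M}.
\end{equation}

Given $V\geq2$, take $M=\lceil C_1V^4(\log V)^{-4\kappa}\rceil$. If $C_1$ is large enough, then $M\geq\max(M_0,V)$, and \eqref{Eq:Largest} gives $S(M)\geq4V$. If $c$ is small enough and $X$ is large, then also $M\leq(\log X)/300$.

The first assertion now follows from the discrete case of \eqref{Eq:Density}, with $\sigma=\sqrt\rho$ and $T=\lfloor\sqrt{X/\rho}\rfloor$. For the second we use the continuous case with $T=\sqrt X$. The map $t\mapsto t^2$ sends a subset of $(0,T]$ of measure $\theta T$ to a set of measure at least $\theta^2X$, so the proportion is at least $e^{-180M}$.
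\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Differences}]
Keep every $\lceil T^{\eta/4}\rceil$-th point. This leaves at least $T^{1/2+\eta/2}$ points, whose positive differences lie in $[T^{\eta/4},T]$. Take $N=T^{1+\eta/4}$, so that $\G=\G_N+o(1)$ on this interval by \eqref{Eq:Voronoi}.

Apply Theorem \ref{Thm:Main} to $F_N$ and these points, with $Q=16$ and $M=\lfloor(\eta\log T)/12\rfloor$. Since $16^M\leq T^{\eta/4}$ and $\alpha=1/2$, the error term is
$$
\ll T^{1/4+\eta/16}(\log T)\,T^{-1/4-\eta/8}=o(1)
$$
by \eqref{Eq:Trivial}. Hence $\G(t)\geq S(M)/3-o(1)$ at one of the differences $t$. The result follows from \eqref{Eq:Largest}.
\end{proof}

\subsection{General sequences}

In both parts of Theorem \ref{Thm:Sequences} we may assume that $\eta\leq1/2$. We use only the continuous case of $\nu_T$.

\begin{proof}[Proof of Theorem \ref{Thm:Sequences}(i)]
Let $T$ be large and put $\ell:=T^{-\eta/4}$. We show that for most $t\leq T$ the interval $[t,t+\ell]$ contains some $\sqrt{s_n}$, and that $\G$ varies little on it.

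Suppose that $T^{1-\eta/4}\leq t\leq T$ and that $[t,t+\ell]$ contains no $\sqrt{s_n}$. Then $t^2$ lies in a gap $(s_n,s_{n+1})$ of length at least $T^{1-\eta/2}$, with $s_n\leq T^2$. By hypothesis, such gaps have total length $\ll T^{3-2\eta}/T^{1-\eta/2}=T^{2-3\eta/2}$. So these $t$ form a set of measure $\ll T^{1-5\eta/4}$.

Next, for any block $B$ and $0\leq u\leq\ell$ we have
$$
|B(t+u)-B(t)|^2\leq2\int_0^\ell|B(t+v)-B(t)|\,|B'(t+v)|\,dv.
$$
By the Cauchy--Schwarz inequality and \eqref{Eq:Blocks}, the right side has mean value $O(\ell T^\eps)$ over $t\in(0,T]$. Summing over the $O(\log T)$ blocks gives
$$
\Big\|\sup_{0\leq u\leq\ell}|\G_Z(\cdot+u)-\G_Z|\Big\|_T^2\ll T^{-\eta/5}.
$$
Therefore every $t\in(0,T]$ outside a set of $\nu_T$-measure $O(T^{-\eta/5})$ has three properties: $t\geq T^{1-\eta/4}$, the interval $[t,t+\ell]$ contains some $\sqrt{s_n}$, and $|\G_Z(\sqrt{s_n})-\G_Z(t)|\leq1$.

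Take $M=\lfloor(\eta\log T)/600\rfloor$, so that $e^{-90M}\geq T^{-3\eta/20}$. By \eqref{Eq:Density}, one of these points $t$ has $\G(t)\geq S(M)/4$. Then \eqref{Eq:VoronoiZ} gives $\G(\sqrt{s_n})\geq S(M)/4-2$. Since $\log s_n\asymp\log T$, the result follows from \eqref{Eq:Largest}.
\end{proof}

For part (ii) we need a weight with an absolutely convergent Fourier series, and we use Lamzouri's resonator. Put
$$
\Psi(t):=\prod_{m\in\M}\Big|1-\frac{e(\lambda_mt)}3\Big|^{-2},\qquad k(u):=\frac{u^{-3/4}e^{-u}}{\Gamma(1/4)}.
$$
For $\M\subset[1,N]$ and every $Y\geq1$, we have $\int_0^\infty\Psi(Yu)k(u)\,du\geq1$ and
\begin{equation}\label{Eq:Resonator}
\int_0^\infty\G_N(Yu)\Psi(Yu)k(u)\,du\geq\frac{S(M)}{12}\int_0^\infty\Psi(Yu)k(u)\,du.
\end{equation}
These inequalities are proved in \cite[Section 2]{La}. They appear with these parameters in the proof of \cite[Lemma 3.1]{KaMa}.

\begin{proof}[Proof of Theorem \ref{Thm:Sequences}(ii)]
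The hypothesis is unchanged when the sequence is dilated, so it suffices to consider $\rho=\sigma^2$ with $1\leq\sigma\leq2$. Let $T$ be large and put
$$
J:=T^\eta,\qquad N:=J^{1/4},\qquad M:=\lfloor(\log J)/80\rfloor.
$$
For the integers $J^{1/2}\leq j\leq J^{3/2}$, let $I_j:=[j/J,(j+1)/J)$ and $k_j:=\int_{I_j}k(u)\,du$. Then
\begin{equation}\label{Eq:Kj}
0\leq1-\sum_jk_j\ll J^{-1/8},\qquad k_j\ll J^{-5/8}.
\end{equation}
If $\sqrt{s_n}\leq2TJ^{1/2}$, then $\sqrt{s_{n+1}}-\sqrt{s_n}\ll s_n^{1/2-\eta}\ll TJ^{-3/2}$. So we can choose $v_j\in I_j$ such that $(Tv_j)^2$ is a term of the sequence.

We claim that
$$
D(y):=\sum_jk_je(yv_j)-\int_0^\infty k(u)e(yu)\,du
$$
satisfies, uniformly for real $y$,
\begin{equation}\label{Eq:Discrepancy}
\int_1^2|D(\sigma y)|^2d\sigma\ll J^{-1/4}.
\end{equation}
If $|y|\leq J^{7/8}$, then $D(\sigma y)\ll J^{-1/8}+|y|/J\ll J^{-1/8}$. Suppose that $|y|>J^{7/8}$. The integral in $D(\sigma y)$ equals $(1-2\pi i\sigma y)^{-1/4}\ll J^{-1/8}$. Since $|v_j-v_l|\geq(|j-l|-1)/J$, the mean square of the sum is
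$$
\ll\sum_{j,l}k_jk_l\min\Big(1,\frac1{|y||v_j-v_l|}\Big)\ll J^{-5/8}\Big(1+\frac{J\log J}{|y|}\Big)\ll J^{-1/4}
$$
by \eqref{Eq:Kj}. This proves \eqref{Eq:Discrepancy}.

Now put $\Theta:=(\G_N-S(M)/24)\Psi$. By \eqref{Eq:Resonator},
$$
\int_0^\infty\Theta(\sigma Tu)k(u)\,du\geq S(M)/24.
$$
The function $\Psi$ has non-negative Fourier coefficients, with sum $\Psi(0)=(9/4)^M\leq J^{1/80}$. Hence $\Theta(t)=\sum_\xi b_\xi e(\xi t)$ with $\sum_\xi|b_\xi|\ll J^{1/12+1/80}$, by \eqref{Eq:Trivial}. We apply \eqref{Eq:Discrepancy} to each term of this series, and then use Lemma \ref{Lem:MeanSquare}, with $2Tv_j$ in place of $T$, to replace $\G_N$ by $\G$. By Minkowski's inequality, the function
$$
\sum_jk_j\Big(\G(\sigma Tv_j)-\frac{S(M)}{24}\Big)\Psi(\sigma Tv_j)-\int_0^\infty\Theta(\sigma Tu)k(u)\,du
$$
of $\sigma$ has norm in $L^2[1,2]$ at most
$$
O\big(J^{1/12+1/80-1/8}+J^{1/80}N^{-1/10}\big)=O(J^{-1/80}).
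$$
So outside a set of $\sigma$ of measure $O(J^{-1/40})$, the sum over $j$ is positive. For such $\sigma$ there is a $j$ with $\G(\sigma Tv_j)>S(M)/24$, and $T^{3/4}\leq Tv_j\leq T^2$. We let $T$ run through the powers of $2$, and conclude by the Borel--Cantelli lemma and \eqref{Eq:Largest}.
\end{proof}

\subsection{The mean square of the zeta function}

Here $R=\Delta$. Put
$$
\Delta^*(x):=-\Delta(x)+2\Delta(2x)-\tfrac12\Delta(4x),\qquad E^*(x):=E(x)-2\pi\Delta^*\Big(\frac x{2\pi}\Big).
$$
Jutila \cite{Ju} proved that $\int_0^XE^*(x)^2dx\ll_\eps X^{4/3+\eps}$ for $X\geq1$. As in the work of Lau and Tsang \cite{LaTs}, we recover $\Delta$ from dilates of $\Delta^*$.

\begin{proof}[Proof of Corollary \ref{Cor:Zeta}]
Let $c_j:=2^{-1/2}(2+\sqrt2)^{-j-1}$ for $j\geq-1$, and $c_j:=2^{-1/2}(2-\sqrt2)^{-j-1}$ for $j\leq-1$. These numbers are positive, and $\sum_{j\in\mathbb Z}c_j(1+2^j)<\infty$. Since $2\pm\sqrt2$ are the roots of $-1+2y-y^2/2$, the quantity $-c_j+2c_{j-1}-c_{j-2}/2$ vanishes for $j\neq0$. For $j=0$ it equals $1$. Hence $\Delta(x)=\sum_jc_j\Delta^*(2^jx)$, and so
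$$
\sum_{j\in\mathbb Z}c_jE(2^{j+1}\pi x)=2\pi\Delta(x)+\Xi(x),\qquad \Xi(x):=\sum_{j\in\mathbb Z}c_jE^*(2^{j+1}\pi x).
$$
All these series converge absolutely, because $\Delta(y),E(y)\ll1+y$.

By Jutila's bound and Minkowski's inequality, $\int_0^X\Xi(x)^2dx\ll X^{7/5}$. So outside a set of measure $O(X^{0.96})$, every $x\leq X$ satisfies $|\Xi(x)|\leq X^{0.24}\leq x^{1/4}$. On the other hand, Theorem \ref{Thm:Count} gives a set of $x\leq X$ of measure at least $X^{0.99}$ on which
$$
\Delta(x)\gg x^{1/4}(\log X)^{1/4}(\log_2X)^\kappa.
$$
Therefore
\begin{equation}\label{Eq:SumE}
\sum_{j\in\mathbb Z}c_jE(2^{j+1}\pi x)=\Omega_+(\Lambda(x)).
\end{equation}

Suppose that the corollary is false. Then for every $\eps>0$ we have $E(y)\leq\eps\Lambda(y+20)+O_\eps(1)$ for all $y>0$. The $c_j$ are positive, and $\Lambda(2^{j+1}\pi x+20)\ll(1+2^j)\Lambda(x)$ for large $x$. So the sum in \eqref{Eq:SumE} is at most $O(\eps\Lambda(x))+O_\eps(1)$, which is a contradiction for small $\eps$.
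\end{proof}

\end{document}
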